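# Brownian couplings and Perelman's $\mathcal L$-distance on arbitrary complete Ricci flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuwada and Philipowski proved that, on a backward Ricci flow of bounded curvature, two Brownian motions can be coupled so that their normalized $\mathcal L$-distance is a supermartingale. We prove this for every complete Ricci flow, with no curvature assumption. We also allow arbitrary weights in the $\mathcal L$-length, arbitrary clocks for the two particles, and all complete flows satisfying Müller's condition. The main new ingredient is an estimate, with explicit dimensional constants, for the distance from the endpoint of a space-time curve to the Brownian motion started at its initial point. It implies that minimizing $\mathcal L$-geodesics exist and that Perelman's reduced volume is monotone, again with no curvature assumption.

## 1. Introduction

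### 1.1 Known results

Let $M$ be a connected $n$-manifold without boundary, and let $g(\tau)$ be a smooth backward Ricci flow, $\partial_\tau g=2\operatorname{Ric}$. The flow is *complete* if every $g(\tau)$ is complete. *Brownian motion* is the diffusion generated by $\Delta_{g(\tau)}$. Perelman's $\mathcal L$-distance [Pe] is
$$
L(x,\tau_1;y,\tau_2)=\inf_\gamma \mathcal L(\gamma),\qquad \mathcal L(\gamma)=\int_{\tau_1}^{\tau_2}\sqrt\tau\,\big(|\dot\gamma|^2+R\big)\,d\tau ,
$$
where $\gamma$ runs from $x$ to $y$. For $0\le\bar\tau_1<\bar\tau_2$ put
$$
\Theta(t,x,y)=2\big(\sqrt{\bar\tau_2t}-\sqrt{\bar\tau_1t}\big)L(x,\bar\tau_1t;y,\bar\tau_2t)-2n\big(\sqrt{\bar\tau_2t}-\sqrt{\bar\tau_1t}\big)^2 .
$$

*Closed manifolds.* Topping [To] proved that the $\Theta$-transportation cost between two diffusions is nonincreasing. Analogues are due to McCann–Topping [MT] for the squared distance and to Lott [Lo] for the $\mathcal L_0$-distance. H. Huang [HH] extended Topping's theorem to flows satisfying Müller's condition [Mü]. Flaim–Hupp [FH] proved that this condition is also necessary, and obtained transport inequalities for other pairs of times.

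*Couplings.* Kuwada and Philipowski [KP1, Theorem 2 of the July 2010 preprint] constructed a coupling for which $\Theta(t,X_{\bar\tau_1t},Y_{\bar\tau_2t})$ is a supermartingale, assuming $\sup|\mathrm{Rm}|<\infty$. L.-J. Cheng [Ch] gave another construction. Amaba and Kuwada [AK] proved the $\mathcal L_0$ version assuming $\inf\operatorname{Ric}>-\infty$. To my knowledge, neither result was known without at least a uniform lower Ricci bound.

*Flows without curvature bounds.* Complete Ricci flows can have unbounded curvature at all times [GT]. For general complete flows, Chen [Che] proved a lower scalar curvature bound, Kuwada–Philipowski [KP2] proved that Brownian motion does not explode, and Huang–Peng [HP] recently proved monotonicity of the $\mathcal W$-entropy.

The obstacle to using $L$ in this generality is that the metrics at different times need not be comparable, so a minimizing sequence of curves might escape to infinity. Ye [Ye] and Yokota [Yo] exclude this by a lower bound on $\partial_\tau g$. Cheng–Zhang [CZ] assume the existence and compact containment of minimizers, a hypothesis called *$\mathcal L$-completeness*. The entropy method of [HP] avoids this hypothesis.

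### 1.2 The main result

**Theorem 1.** *Let $g(\tau)$, $\tau\in[\bar\tau_1,T)$, be any complete backward Ricci flow, and let $1\le s<T/\bar\tau_2$. For all $x,y\in M$ there is a coupling of Brownian motions $X,Y$, with $X_{\bar\tau_1s}=x$ and $Y_{\bar\tau_2s}=y$, such that*
$$
\Theta(t,X_{\bar\tau_1t},Y_{\bar\tau_2t}),\qquad s\le t<T/\bar\tau_2,
$$
*is a supermartingale. Its law depends measurably on $(x,y)$. If the flow is smooth and complete up to $\tau=T$ and $R(\cdot,T)$ is bounded below, the endpoint $t=T/\bar\tau_2$ can be included.*

This contains [KP1, Theorem 2]. We deduce it from a more general statement.

**Setting.** From now on $I=[T_0,T]$ is a compact interval and $g(\tau)$, $\tau\in I$, is a smooth family of complete metrics. Write $\partial_\tau g=2\mathcal S$ and $S=\operatorname{tr}\mathcal S$. For $a\in\mathbb R$ and $V\in TM$ set
$$
\mathcal D(a,V)=a^2\big(-\partial_\tau S-\Delta S-2|\mathcal S|^2\big)+a\,(4\operatorname{div}\mathcal S-2\,dS)(V)+2(\operatorname{Ric}-\mathcal S)(V,V).
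$$
We always assume *Müller's condition*: $\mathcal D(1,V)\ge0$ for all $V$. By homogeneity and continuity, $\mathcal D(a,V)\ge0$ for all $(a,V)$. In particular $\mathcal S\le\operatorname{Ric}$. For a backward Ricci flow, $S=R$ and $\mathcal D\equiv0$. In general we define $\mathcal L$ with $S$ in place of $R$.

To include the endpoint $T$, we sometimes use the condition
$$
\inf_M S(\cdot,T)>-\infty. \tag{B}
$$
By Lemma 6 below, **(B) holds automatically when $T$ is replaced by any smaller time.**

A *profile* is a smooth nondecreasing map $\theta:[0,1]\to I$. For $H^1$ curves $\gamma:[0,1]\to M$ define
$$
\mathcal E_\theta(\gamma)=\int_0^1\Big(|\gamma'|^2_{g(\theta(\sigma))}+\theta'(\sigma)^2\,S(\gamma(\sigma),\theta(\sigma))\Big)d\sigma,
\qquad
E_\theta(x,y)=\inf_{\gamma(0)=x,\ \gamma(1)=y}\mathcal E_\theta(\gamma).
$$
An *evolving profile* on $J=[t_0,t_1]$ is a smooth family of profiles $\theta_t$ such that $\partial_t\theta=\varphi^2$ for a smooth function $\varphi(t,\sigma)$. Its *clocks* and its *compensator* are
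$$
\alpha(t)=\theta_t(0),\qquad \beta(t)=\theta_t(1),\qquad c(t)=2n\int_{t_0}^t\!\int_0^1(\partial_\sigma\varphi)^2\,d\sigma\,dr .
$$

**Theorem 2.** *Assume (B), and let $\theta_t$ be an evolving profile. There are probability measures $\Pi_{x,y}$ on $C(J,M\times M)$, Borel in $(x,y)$, under which the coordinate process $(X_t,Y_t)$ starts at $(x,y)$ and has the following properties.*

1. *$X$ and $Y$ are Brownian motions run with the clocks $\alpha$ and $\beta$. Each is Markov with respect to the joint filtration.*
2. *$E_{\theta_t}(X_t,Y_t)-c(t)$ is a supermartingale.*

*Consequently, let $\mu_t,\mu_t'$ be the laws at time $t$ of Brownian motions with these clocks and arbitrary initial laws, and let $\Psi:\mathbb R\to\mathbb R$ be concave and nondecreasing. Then the optimal transportation cost between $\mu_t$ and $\mu'_t$ for the cost function $\Psi(E_{\theta_t}-c(t))$ is nonincreasing in $t$.*

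**Examples.** If $\theta'>0$ on $(0,1]$, the substitution $\tau=\theta(\sigma)$ gives $\mathcal E_\theta=\int\theta'\,(|d\gamma/d\tau|^2+S)\,d\tau$.

(a) Take $\theta_t=t\varphi^2$ with $\varphi=(1-\sigma)\sqrt{\bar\tau_1}+\sigma\sqrt{\bar\tau_2}$. Then
$$
E_{\theta_t}=2\big(\sqrt{\bar\tau_2t}-\sqrt{\bar\tau_1t}\big)L,\qquad c(t)=2n(t-t_0)\big(\sqrt{\bar\tau_2}-\sqrt{\bar\tau_1}\big)^2 .
$$
Thus $E_{\theta_t}-c(t)$ equals $\Theta$ up to an additive constant.

(b) Take $\theta_t=t+\sigma\delta$ with $\delta>0$. Then $c=0$, and we obtain the theorem of [AK] without its Ricci bound.

(c) Let $\omega>0$ be any smooth weight, and let $\alpha<\beta$ be any smooth clocks with positive derivatives. Define $\theta_t$ by $\int_\alpha^{\theta_t(\sigma)}\omega^{-1}=\sigma\int_\alpha^\beta\omega^{-1}$. Then $\partial_t\theta>0$, so Theorem 2 applies to
$$
E_{\theta_t}=\Big(\int_\alpha^\beta\frac{d\tau}{\omega}\Big)\,\inf_\gamma\int_\alpha^\beta\omega(\tau)\big(|\dot\gamma|^2+S\big)\,d\tau .
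$$
For $\omega=\tau^p$, $\alpha=\bar\tau_1t>0$ and $\beta=\bar\tau_2t$, the compensator has derivative $\frac n2\int_{\bar\tau_1}^{\bar\tau_2}\tau^{-p}d\tau\int_{\bar\tau_1}^{\bar\tau_2}\tau^{p-1}d\tau$.

For general profiles, Theorem 2 appears to be new even on closed manifolds.

### 1.3 The geometric estimate

Let $d_\tau$ be the distance of $g(\tau)$. Let $\nu_{x,a;b}$ be the law at time $b$ of Brownian motion started at $x$ at time $a$.

**Theorem 3.** *Let $\theta$ be a profile with $\theta(0)=a$ and $\theta(1)=b$, and let $\gamma$ be an $H^1$ curve from $x$ to $y$. Then*
$$
\int_M d_b(y,z)\,\nu_{x,a;b}(dz)\ \le\ \int_0^1\sqrt{\big(|\gamma'|^2+\theta'^2S\big)_+}\;d\sigma+\sqrt{8n(b-a)} .
$$

Condition (B) is not needed here. Straight lines in $\mathbb R^n$ show that the coefficient $1$ of the integral is optimal. For closed Ricci flows, Bamler [Ba, Lemma 21.2] bounds the left side in terms of the $\mathcal L$-length and the pointed Nash entropy. Theorem 3 needs no entropy or noncollapsing bound.

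**Theorem 4.** *Assume (B) and $T_0=0$, and choose $K\ge0$ with $S\ge-K$ on $M\times I$. Fix $p\in M$ and put $\ell(y,\tau)=L(p,0;y,\tau)/(2\sqrt\tau)$.*

1. *For $0\le\tau_1<\tau_2\le T$, minimizing $\mathcal L$-geodesics exist between all pairs of points. Those with endpoints in a given compact set lie in a compact set. Thus the flow is $\mathcal L$-complete.*
2. *We have*
$$
\ell(y,\tau)\ge\frac1{4\tau}\Big(\int d_\tau(y,z)\,\nu_{p,0;\tau}(dz)-\sqrt{8n\tau}\Big)_+^2-\frac{K\tau}3 .
$$
*There is a point $z_\tau$ with $\ell(z_\tau,\tau)\le n/2$. If $K=0$, every such point satisfies*
$$
\ell(y,\tau)\ge\frac1{4\tau}\big(d_\tau(y,z_\tau)-5\sqrt{2n\tau}\big)_+^2 .
$$
3. *We have $(4\pi\tau)^{-n/2}e^{-\ell}\operatorname{vol}_{g(\tau)}\le\nu_{p,0;\tau}$. The reduced volume $\int(4\pi\tau)^{-n/2}e^{-\ell}\,d\!\operatorname{vol}_{g(\tau)}$ is nonincreasing and at most $1$.*

Part 2 is the analogue, for general flows, of the sharp growth estimate for the potential of a Ricci shrinker [CaZ, HM]. Part 3 is due to Perelman [Pe] for closed Ricci flows. What is new there is the absence of curvature bounds.

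## 2. Maximum principles

Put $\mathcal A=\partial_\tau+\Delta_{g(\tau)}$. If a smooth function on $M\times[T_0,b]$ has a local maximum at a point with $\tau<b$, then $\mathcal A$ of that function is nonpositive there.

An *upper support* for a function at a point is a smooth function, defined nearby, that lies above it and agrees with it at that point. Lower supports are defined in the same way.

This section uses known localization arguments of Perelman [Pe, Lemma 8.3] and Chen [Che]; see also [KP2] and [HP, §2]. We give the proofs in our setting. Fix $o\in M$ and put $\rho(x,\tau)=d_\tau(o,x)$.

**Lemma 5.** *The function $\rho$ is continuous and proper on $M\times I$. There is a continuous function $h\ge(\rho-3)_+$ that has at every point an upper support $\tilde h$ satisfying $\mathcal A\tilde h\le0$ and $|\nabla\tilde h|\le1$ at that point.*

*Proof.* Fix $\tau_*\in I$, $r>0$ and $\delta\in(0,1)$. The closed $g(\tau_*)$-ball of radius $4r$ about $o$ is compact. For $\tau$ near $\tau_*$, lengths in this ball for $g(\tau)$ and $g(\tau_*)$ differ by a factor at most $1+\delta$. A curve from $o$ that leaves the ball therefore has $g(\tau)$-length greater than $2r$. So the ball contains $\{\rho(\cdot,\tau)\le r\}$. Moreover, on $\{\rho(\cdot,\tau_*)\le r\}$ the functions $\rho(\cdot,\tau)$ and $\rho(\cdot,\tau_*)$ differ by a factor at most $1+\delta$. This proves continuity and, as $I$ is compact, properness.

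Suppose $D=\rho(x,\tau_*)\ge1$, and let $\gamma:[0,D]\to M$ be a unit speed minimizing $g(\tau_*)$-geodesic from $o$ to $x$. Extend $\xi\in T_xM$ to a parallel field along $\gamma$, and put $k(s)=\min(s,1)$. Let $\tilde\rho(\exp_x\xi,\tau)$ be the $g(\tau)$-length of $s\mapsto\exp_{\gamma(s)}(k(s)\xi(s))$, where $\exp$ refers to $g(\tau_*)$. This is an upper support for $\rho$, and $|\nabla\tilde\rho|=1$ at $(x,\tau_*)$. The second variation formula and $\mathcal S\le\operatorname{Ric}$ give, at that point,
$$
\mathcal A\tilde\rho=\int_0^D\big[(n-1)k'^2-k^2\operatorname{Ric}(\gamma',\gamma')+\mathcal S(\gamma',\gamma')\big]ds\le n-1+\sup_{\{\rho\le1\}}|\operatorname{Ric}|<\infty .
$$
Choose a smooth $\psi$ with $\psi=0$ on $[0,2]$, $0\le\psi'\le1$, and $\psi'=1$ on $[3,\infty)$. Then $h=\psi(\rho)+C(T-\tau)$ has the required properties for large $C$. ∎

We use the compactly supported cutoff $\chi=(1-\varepsilon h)_+^2\le1$, which tends to $1$ as $\varepsilon\to0$. At a point where $\chi>0$, it has the lower support $\tilde\chi=(1-\varepsilon\tilde h)^2$, and at that point
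$$
\mathcal A\tilde\chi\ge0,\qquad|\nabla\tilde\chi|^2\le4\varepsilon^2\chi. \tag{1}
$$

**Lemma 6.** *Let $\kappa>0$ and $\delta\ge0$. Let $Q$ be smooth on $M\times[T_0,b]$, with $\mathcal AQ\ge\kappa Q^2$ wherever $Q>0$, and with $\delta\,Q(\cdot,b)\le1$. Then $(\kappa(b-\tau)+\delta)\,Q\le1$.*

*In particular,*
$$
S\ge-\frac n{2(b-\tau)}\qquad(T_0\le\tau<b\le T), \tag{2}
$$
*and (B) implies that $S$ is bounded below on $M\times I$.*

*Proof.* Put $\eta=\kappa(b-\tau)+\delta$. Suppose the maximum of $\chi\eta Q$ exceeds $1$. At a maximum point we have $\tau<b$, $\chi>0$ and $Q>0$, and $\tilde\chi\eta Q$ has a local maximum there. Hence $\nabla Q=-Q\nabla\tilde\chi/\chi$, and (1) gives
$$
0\ge\mathcal A(\tilde\chi\eta Q)\ge-\kappa\chi Q+\eta\big(\kappa\chi Q^2-8\varepsilon^2Q\big).
$$
So in all cases $\max\chi\eta Q\le1+8\varepsilon^2\kappa^{-1}\max\eta$. Let $\varepsilon\to0$.

For the last assertions, note that $\mathcal A(-S)=2|\mathcal S|^2+\mathcal D(1,0)\ge\frac2nS^2$. Take $Q=-S$, first with $\delta=0$ and then, under (B), with $b=T$ and a small $\delta>0$. ∎

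For bounded smooth $f$, let $P_{\tau,b}f(x)$ be the expectation of $f$ at time $b$ for Brownian motion started at $(x,\tau)$, where exploded paths contribute zero. By exhaustion with Dirichlet problems and local parabolic regularity, $u(x,\tau)=P_{\tau,b}f(x)$ is bounded and smooth on $M\times[T_0,b]$, with $\mathcal Au=0$ and $u(\cdot,b)=f$. This standard fact needs no curvature bound.

For any solution of $\mathcal Au=0$, Bochner's formula and the variation formula for the Laplacian give
$$
\begin{aligned}
\mathcal A|\nabla u|^2&=2|\nabla^2u|^2+2(\operatorname{Ric}-\mathcal S)(\nabla u,\nabla u),\\
\mathcal A\Delta u&=-2\langle\mathcal S,\nabla^2u\rangle-(2\operatorname{div}\mathcal S-dS)(\nabla u).
\end{aligned}\tag{3}
$$

**Lemma 7.**

1. *Brownian motion does not explode, and $\int h(\cdot,b)\,d\nu_{x,a;b}\le h(x,a)$.*
2. *If $f$ is bounded and smooth with $|\nabla f|_{g(b)}\le1$, then $|\nabla P_{\tau,b}f|_{g(\tau)}\le1$.*

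*Proof.* (1) Let $u$ be a bounded smooth solution of $\mathcal Au=0$ with $u(\cdot,b)\le\lambda h(\cdot,b)$, where $\lambda>0$. Since $h$ is proper, $u-\lambda h-\varepsilon(b-\tau)$ attains its maximum. It cannot do so at $\tau<b$, because $\mathcal A(u-\lambda\tilde h-\varepsilon(b-\tau))\ge\varepsilon$. Letting $\varepsilon\to0$ gives $u\le\lambda h$.

Taking $u=1-P_{\tau,b}1$ and $\lambda\to0$ proves non-explosion. For the inequality, take $\lambda=1$ and $u=P_{\tau,b}f$, and take the supremum over $f\in C_c^\infty(M)$ with $0\le f\le h(\cdot,b)$.

(2) Put $u=P_{\tau,b}f$, and maximize $G=\chi|\nabla u|^2+5\varepsilon^2u^2$ over the compact set $\{\varepsilon h\le1,\ \tau\le b\}$. Suppose a maximum point has $\tau<b$ and $\chi|\nabla u|^2>0$. By (1), (3) and $\mathcal A(u^2)=2|\nabla u|^2$, at this point
$$
0\ge\mathcal A\big(\tilde\chi|\nabla u|^2+5\varepsilon^2u^2\big)\ge2\chi|\nabla^2u|^2-8\varepsilon\sqrt\chi\,|\nabla^2u||\nabla u|+10\varepsilon^2|\nabla u|^2\ge2\varepsilon^2|\nabla u|^2 ,
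$$
a contradiction. Hence $G\le1+5\varepsilon^2\sup u^2$. Let $\varepsilon\to0$. ∎

## 3. Proof of Theorem 3

We have no two-sided control on the time derivative of a distance function. The next estimate shows that, after smoothing by the heat equation, this derivative is controlled by the value of $S$ at the same point. Bounding $\Delta u$ by scalar curvature is an idea of Bamler–Zhang [BZ, Lemma 3.1], who treat positive solutions on closed manifolds. For identity (4), see also [C+, Lemma 6.88] and [FH].

**Proposition 8.** *Let $f$ be bounded and smooth with $|\nabla f|_{g(b)}\le1$. Put $u=P_{\tau,b}f$ and $m=\frac n{2(b-\tau)}$. Then for $\tau<b$,*
$$
|\partial_\tau u|=|\Delta u|\le\sqrt{1-|\nabla u|^2}\,\big(\sqrt{S+m}+\sqrt m\,\big).
$$

*Proof.* The square roots are real by (2) and Lemma 7. Let $v=\lambda u$ with $\lambda\in\mathbb R$. From (3) and $\mathcal A(-S)=2|\mathcal S|^2+\mathcal D(1,0)$ we obtain
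$$
\mathcal A\big(|\nabla v|^2-2\Delta v-S\big)=2|\nabla^2v+\mathcal S|^2+\mathcal D(1,\nabla v). \tag{4}
$$
For a constant $q>0$ set
$$
Q=|\nabla v|^2-\lambda^2-2\Delta v-(1+q)S .
$$
By (4) and $\mathcal A(-S)\ge\frac2nS^2$,
$$
\mathcal AQ\ge\tfrac2n\big[(\Delta v+S)^2+qS^2\big].
$$
Since $|\nabla v|^2\le\lambda^2$, we have $Q\le-2(\Delta v+S)+(1-q)S$. By Cauchy–Schwarz,
$$
Q_+^2\le\Big(4+\frac{(1-q)^2}q\Big)\big[(\Delta v+S)^2+qS^2\big]=\frac{(1+q)^2}q\big[(\Delta v+S)^2+qS^2\big].
$$
Lemma 6, with $\delta=0$ and $\kappa=2q/(n(1+q)^2)$, yields $Q\le m(1+q)^2/q$. That is,
$$
-2\lambda\Delta u\le\lambda^2\big(1-|\nabla u|^2\big)+S+2m+q(S+m)+\frac mq .
$$
This holds at every point for all $q>0$ and $\lambda\in\mathbb R$, so we may optimize pointwise. The infimum over $q$ gives
$$
-2\lambda\Delta u\le\lambda^2\big(1-|\nabla u|^2\big)+\big(\sqrt{S+m}+\sqrt m\big)^2\qquad\text{for all }\lambda\in\mathbb R .
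$$
The claim is the discriminant condition for this inequality in $\lambda$. ∎

*Proof of Theorem 3.* If $a=b$, the claim says that distance is at most length. Assume $a<b$, and let $f,u$ be as in Proposition 8. For almost every $\sigma$ with $\theta(\sigma)<b$, Cauchy–Schwarz in $\mathbb R^2$ gives
$$
\begin{aligned}
\frac d{d\sigma}u(\gamma,\theta)
&\le|\nabla u|\,|\gamma'|+\sqrt{1-|\nabla u|^2}\;\theta'\sqrt{S+m}+\theta'\sqrt m\\
&\le\sqrt{|\gamma'|^2+\theta'^2(S+m)}+\theta'\sqrt m\\
&\le\sqrt{(|\gamma'|^2+\theta'^2S)_+}+2\theta'\sqrt m .
\end{aligned}
$$
Almost everywhere on $\{\theta=b\}$ we have $\theta'=0$, and the derivative is at most $|\gamma'|$. Since $2\int_a^b\sqrt m\,d\tau=\sqrt{8n(b-a)}$, integration gives
$$
f(y)-\int f\,d\nu_{x,a;b}\le\int_0^1\sqrt{(|\gamma'|^2+\theta'^2S)_+}\,d\sigma+\sqrt{8n(b-a)} .
$$
By mollification this extends to all compactly supported $1$-Lipschitz functions $f$. For $f=(N-d_b(y,\cdot))_+$ the left side equals $\int\min(d_b(y,\cdot),N)\,d\nu_{x,a;b}$. Let $N\to\infty$. ∎

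## 4. Existence of minimizers

For the rest of the paper assume (B), and use Lemma 6 to fix $K\ge0$ with $S\ge-K$ on $M\times I$. Then $E_\theta\ge-K\int_0^1\theta'^2$.

**Proposition 9.** *For every profile $\theta$, every $H^1$ curve $\gamma$ and every $\sigma\in[0,1]$,*
$$
\rho(\gamma(\sigma),\theta(\sigma))\le h(\gamma(0),\theta(0))+3+\sqrt{8n(T-T_0)}+\Big(\mathcal E_\theta(\gamma)+K\int_0^1\theta'^2\Big)^{1/2}. \tag{5}
$$
*The infimum $E_\theta(x,y)$ is attained by a smooth curve. It is jointly continuous in $(\theta,x,y)$, with the $C^1$ topology on profiles.*

*Proof.* Put $b=\theta(\sigma)$ and $\nu=\nu_{\gamma(0),\theta(0);b}$. The triangle inequality gives
$$
\rho(\gamma(\sigma),b)\le\int\rho(z,b)\,\nu(dz)+\int d_b(\gamma(\sigma),z)\,\nu(dz).
$$
The first integral is at most $h(\gamma(0),\theta(0))+3$ by Lemmas 5 and 7. For the second, apply Theorem 3 to the restriction of $(\gamma,\theta)$ to $[0,\sigma]$; the integral in that theorem is invariant under linear reparametrization. Now use $(|\gamma'|^2+\theta'^2S)_+\le|\gamma'|^2+\theta'^2(S+K)$ and Cauchy–Schwarz. This proves (5).

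Suppose $(\theta_k,x_k,y_k)\to(\theta,x,y)$, and let $\gamma_k$ join $x_k$ to $y_k$ with $\mathcal E_{\theta_k}(\gamma_k)$ bounded. By (5) and the properness of $\rho$, all $\gamma_k$ lie in one compact set. On that set the metrics $g(\tau)$ are uniformly equivalent, so $(\gamma_k)$ is bounded in $H^1$. A subsequence converges uniformly, and weakly in $H^1$, to a curve $\gamma$ from $x$ to $y$. The coefficients of the functional converge uniformly along these curves. Hence $\mathcal E_\theta(\gamma)\le\liminf\mathcal E_{\theta_k}(\gamma_k)$ along the subsequence.

This proves the existence of minimizers and the lower semicontinuity of $E$. Minimizers are smooth, because the Lagrangian is a smooth positive definite quadratic form in the velocity plus a smooth potential. Upper semicontinuity follows by perturbing a fixed minimizer near its endpoints. ∎

## 5. A variation formula

Let $\theta_t$ be an evolving profile. Fix $t_*\in J$ and a smooth curve $\gamma$. In this section $\theta$ and $\varphi$ are evaluated at $t_*$ unless indicated, and primes denote $\partial_\sigma$.

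Following [KP1], choose a *space-time parallel* frame $e_1,\dots,e_n$ along $\gamma$, that is, a solution of
$$
\nabla^{g(\theta(\sigma))}_{\gamma'}e_i=-\theta'\,\mathcal S(e_i).
$$
The inner products $\langle e_i,e_j\rangle_{g(\theta(\sigma))}$ are constant, so we can take the frame orthonormal. For $\xi\in\mathbb R^n$ define
$$
\Gamma_\xi(\sigma)=\exp^{g(\theta(\sigma))}_{\gamma(\sigma)}\Big(\varphi(\sigma)\sum_i\xi^ie_i(\sigma)\Big),\qquad F(t,\xi)=\mathcal E_{\theta_t}(\Gamma_\xi).
$$
The curves $\Gamma_\xi$ do not depend on $t$. Since $\partial_t\theta=\varphi^2$, every smooth function $k(x,\tau)$ satisfies, for each fixed $\sigma$,
$$
(\partial_t+\Delta_\xi)\,k\big(\Gamma_\xi(\sigma),\theta_t(\sigma)\big)\Big|_{(t_*,0)}=\varphi(\sigma)^2\,(\mathcal Ak)(\gamma(\sigma),\theta(\sigma)). \tag{6}
$$

The next identity extends the computations in [To] and [KP1, Proposition 1] to general profiles.

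**Lemma 10.**
$$
(\partial_t+\Delta_\xi)F(t_*,0)=\int_0^1\big[2n\varphi'^2-\varphi^2\,\mathcal D(\theta',\gamma')\big]d\sigma\ \le\ \frac{dc}{dt}(t_*).
$$

*Proof.* We differentiate the integrand of $F$ at a fixed $\sigma_0$. Let $\nabla$ be the connection of the fixed metric $g(\theta(\sigma_0))$. Write $\Gamma(s,\sigma)$ for $\Gamma_\xi(\sigma)$ with $\xi$ equal to $s$ times the $i$-th basis vector, and put $Z_i=\varphi e_i$.

Each curve $s\mapsto\Gamma(s,\sigma)$ is a $g(\theta(\sigma))$-geodesic. Therefore
$$
\nabla_s\partial_s\Gamma\big|_{s=0}=-\big(\nabla^{g(\theta(\sigma))}-\nabla\big)(Z_i,Z_i).
$$
This vanishes at $\sigma_0$, and its $\sigma$-derivative there is $-\theta'C(Z_i,Z_i)$. Here $C=\partial_\tau\nabla^{g(\tau)}$ satisfies
$$
\langle C(Z,Z),V\rangle=2(\nabla_Z\mathcal S)(Z,V)-(\nabla_V\mathcal S)(Z,Z).
$$
Commuting covariant derivatives, we get at $(0,\sigma_0)$
$$
\partial_s^2|\partial_\sigma\Gamma|^2=2|\nabla_\sigma Z_i|^2-2\langle\mathrm{Rm}(Z_i,\gamma')\gamma',Z_i\rangle-2\theta'\langle C(Z_i,Z_i),\gamma'\rangle .
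$$
Insert $\nabla_\sigma Z_i=\varphi'e_i-\varphi\theta'\mathcal S(e_i)$ and sum over $i$:
$$
\Delta_\xi|\Gamma_\xi'|^2=2n\varphi'^2-4\varphi\varphi'\theta'S+2\varphi^2\theta'^2|\mathcal S|^2-2\varphi^2\operatorname{Ric}(\gamma',\gamma')-\varphi^2\theta'(4\operatorname{div}\mathcal S-2\,dS)(\gamma').
$$
The potential term contributes $\Delta_\xi(\theta'^2S)=\varphi^2\theta'^2\Delta S$. Finally, $\partial_t\theta=\varphi^2$ and $\partial_t\theta'=2\varphi\varphi'$ give
$$
\partial_t\big(|\gamma'|^2+\theta'^2S\big)=2\varphi^2\mathcal S(\gamma',\gamma')+4\varphi\varphi'\theta'S+\varphi^2\theta'^2\partial_\tau S .
$$
These three contributions add up to $2n\varphi'^2-\varphi^2\mathcal D(\theta',\gamma')$. ∎

## 6. The coupling

Write $E_t=E_{\theta_t}$. By Proposition 9, this is continuous and bounded below on $J\times M\times M$.

We first prove a one-step estimate, using duality and a two-point maximum principle. X.-T. Huang [XH] used this method, following Andrews and Clutterbuck, to reprove Topping's theorem. It requires no analysis of the cut locus.

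**Proposition 11.** *For $s<t$ in $J$ and $x,y\in M$, there is a coupling $\pi$ of $\nu_{x,\alpha(s);\alpha(t)}$ and $\nu_{y,\beta(s);\beta(t)}$ such that*
$$
\int E_t\,d\pi-c(t)\le E_s(x,y)-c(s). \tag{7}
$$

*Proof.* We use Kantorovich duality [Vi, Theorem 5.10]. For a continuous cost bounded below, an optimal coupling exists, and its cost is the supremum of $\int f_0+\int f_1$, taken against the two marginals, over bounded continuous $f_0,f_1$ with $f_0(x')+f_1(y')\le E_t(x',y')$ for all $x',y'$. By uniform approximation from below, we may take $f_0,f_1$ smooth.

Put $u_0=P_{\tau,\alpha(t)}f_0$ and $u_1=P_{\tau,\beta(t)}f_1$. It suffices to prove
$$
u_0(x,\alpha(s))+u_1(y,\beta(s))\le E_s(x,y)+c(t)-c(s). \tag{8}
$$
For $\varepsilon>0$ and $(r,x',y')\in[s,t]\times M\times M$, set
$$
\begin{aligned}
\Phi(r,x',y')={}&u_0(x',\alpha(r))+u_1(y',\beta(r))-E_r(x',y')+c(r)-c(t)\\
&-\varepsilon\big[h(x',\alpha(r))+h(y',\beta(r))+t-r\big].
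\end{aligned}
$$
This function is continuous and tends to $-\infty$ at spatial infinity, uniformly in $r$. So it attains its maximum at some point $(t_*,x_*,y_*)$.

Suppose $t_*<t$. By Proposition 9 there is a smooth minimizer $\gamma$ for $E_{t_*}(x_*,y_*)$. Form $\Gamma_\xi$ and $F$ as in Section 5. Define $G(r,\xi)$ by making the following replacements in the formula for $\Phi$:

- $(x',y')$ by $(\Gamma_\xi(0),\Gamma_\xi(1))$;
- $E_r(x',y')$ by $F(r,\xi)$;
- each occurrence of $h$ by its upper support at the corresponding point.

Near $(t_*,0)$ we have $G\le\max\Phi$, with equality at $(t_*,0)$. Hence $(\partial_r+\Delta_\xi)G(t_*,0)\le0$.

On the other hand, (6) shows that the terms $u_0,u_1$ contribute zero to this quantity and that the terms $-\varepsilon\tilde h$ contribute nonnegatively. (If a clock is constant on $[s,t]$, the corresponding terms are constant.) By Lemma 10, $-F+c$ also contributes nonnegatively. The term $-\varepsilon(t-r)$ contributes $\varepsilon>0$. This is a contradiction.

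Thus $t_*=t$, where $\Phi\le0$. So $\Phi\le0$ everywhere, and $\varepsilon\to0$ gives (8). ∎

We use the following selection theorem [Ke, Theorem 18.18]: a Borel subset of a product of Polish spaces, all of whose sections over the first factor are nonempty and compact, contains the graph of a Borel map. We also use that the couplings of two given probability measures on Polish spaces form a weakly compact set.

*Proof of Theorem 2.*

**Step 1: one time step.** Fix $s<t$. Given $(x,y)$, consider the couplings of the two time-changed Brownian path laws on $[s,t]$, started at $x$ and $y$, whose joint law at time $t$ satisfies (7).

This set is nonempty: sample the endpoints from Proposition 11, and then sample each path conditionally on its endpoint. It is compact, because $\pi\mapsto\int E_t\,d\pi$ is lower semicontinuous. Its graph over $(x,y)$ is Borel, because the path laws are Borel in their starting points. We can therefore choose such a coupling as a Borel function of $(x,y)$.

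**Step 2: concatenation.** Divide $J$ into $2^k$ equal intervals and concatenate the kernels from Step 1. This gives a law $\Pi^k_{x,y}$ on $\Omega=C(J,M\times M)$. By the Markov property, its marginals are the required Brownian path laws.

Put $Z_t=E_t(X_t,Y_t)-c(t)$. By (7), $Z$ is a supermartingale along the grid times. Hence so is $Z\wedge N$ for every $N\in\mathbb N$. Let $s<t$ be grid times, let $f\in C_c^\infty(M)$, and let $U\ge0$ be a bounded continuous function of the path up to time $s$. Under $\Pi^k_{x,y}$,
$$
\begin{gathered}
\mathbb E\big[U\,(Z_t\wedge N-Z_s\wedge N)\big]\le0,\\
\mathbb E\big[U\,(f(X_t)-P_{\alpha(s),\alpha(t)}f(X_s))\big]=0,\qquad
\mathbb E\big[U\,(f(Y_t)-P_{\beta(s),\beta(t)}f(Y_s))\big]=0 .
\end{gathered}\tag{9}
$$
Since $E$ is continuous and bounded below, all three integrands are bounded and continuous on $\Omega$. So each condition in (9) is closed under weak convergence.

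**Step 3: the limit.** Let $\mathcal C(x,y)$ be the set of couplings of the two Brownian path laws that satisfy (9) for all $N,f,U$ and all dyadic times $s<t$. It is compact. It is nonempty, since it contains every subsequential limit of $(\Pi^k_{x,y})_k$. Its graph is Borel, since (9) defines a closed set of measures and the marginal constraints are Borel. Choose a Borel selection $\Pi_{x,y}\in\mathcal C(x,y)$.

By path continuity and bounded convergence, (9) extends to all $s<t$; here one approximates $s$ by dyadic times from above. A monotone class argument then gives property 1, and shows that each $Z\wedge N$ is a supermartingale. The process $Z$ is bounded below, and $Z_{t_0}$ is a finite constant. Monotone convergence as $N\to\infty$ therefore shows that $Z$ is integrable and is a supermartingale.

**Step 4: transportation costs.** Apply the result on $[s,t]$, and integrate $\Pi_{x,y}$ against any coupling of $\mu_s$ and $\mu'_s$. At time $t$ we obtain a coupling of $\mu_t$ and $\mu_t'$. Jensen's inequality gives $\mathbb E\Psi(Z_t)\le\mathbb E\Psi(Z_s)$, where the value $+\infty$ is allowed. Take the infimum over the initial coupling. ∎

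*Proof of Theorem 1.* By (2), condition (B) holds on $[\bar\tau_1,T']$ for every $T'<T$. Choose times $s=s_0<s_1<\cdots$ increasing to $T/\bar\tau_2$. Apply Theorem 2, with the profile of Example (a), on each $[s_j,s_{j+1}]$, and concatenate the resulting Borel kernels.

If the flow is smooth and complete up to $T$ and $R(\cdot,T)$ is bounded below, apply Theorem 2 directly on $[s,T/\bar\tau_2]$. In either case, the first Brownian motion can be continued beyond the coupled time interval by the Markov property. ∎

## 7. Proof of Theorem 4

**Part 1.** Apply Proposition 9 to $\theta=((1-\sigma)\sqrt{\tau_1}+\sigma\sqrt{\tau_2})^2$. Minimizers exist, and $E_\theta$ is bounded on compact sets by continuity. So (5) confines all minimizers with endpoints in a given compact set.

In the rest of the proof we use the evolving profile $\theta_\tau(\sigma)=\tau\sigma^2$, $\tau\ge0$. For it,
$$
\varphi=\sigma,\qquad c(\tau)=2n\tau,\qquad E_{\theta_\tau}(p,y)=4\tau\ell(y,\tau),\qquad\int_0^1\theta_\tau'^2=\tfrac43\tau^2 .
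$$

**Part 2.** Theorem 3 and Cauchy–Schwarz give
$$
\int d_\tau(y,z)\,\nu_{p,0;\tau}(dz)\le\big(4\tau\ell(y,\tau)+\tfrac43K\tau^2\big)^{1/2}+\sqrt{8n\tau}, \tag{10}
$$
which is the first assertion.

The clock $\alpha$ is identically zero. So Proposition 11, with $s=0$ and $x=y=p$, gives $\int\ell(\cdot,\tau)\,d\nu_{p,0;\tau}\le n/2$. Hence $z_\tau$ exists. If $K=0$, add (10) for $y$ and for $z_\tau$ to obtain
$$
d_\tau(y,z_\tau)\le2\sqrt{\tau\ell(y,\tau)}+5\sqrt{2n\tau}.
$$

**Part 3.** Put $w=(4\pi\tau)^{-n/2}e^{-\ell}$. We first derive Perelman's differential inequality for $w$ in the support sense.

Fix $(y,\tau)$ with $\tau>0$. Take a minimizer $\gamma$ from $p$ to $y$, and form $\Gamma_\xi$ and $F$ as in Section 5. Then $\Gamma_\xi(0)=p$, and $\xi\mapsto\Gamma_\xi(1)$ is a normal coordinate chart at $y$. So $B(\Gamma_\xi(1),t)=F(t,\xi)$ defines an upper support for the function $4t\,\ell(\cdot,t)$ at $(y,\tau)$. At this point, Lemma 10 gives $\mathcal AB\le2n$, and the first variation formula gives $\nabla B=2\gamma'(1)$.

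For $0<k\le1$, a change of variable shows that
$$
\mathcal E_{\theta_{k^2\tau}}\big(\gamma(k\,\cdot)\big)=k\int_0^k\big(|\gamma'|^2+4\tau^2\sigma^2S\big)d\sigma .
$$
Differentiating at $k=1$, and using the first variation formula on the left, we get
$$
2\tau\,\partial_\tau B+2|\gamma'(1)|^2=B+|\gamma'(1)|^2+4\tau^2S .
$$
Hence $\tilde\ell=B/(4\tau)$ satisfies, at $(y,\tau)$,
$$
2\partial_\tau\tilde\ell+|\nabla\tilde\ell|^2-S+\frac{\tilde\ell}\tau=0,\qquad
\partial_\tau\tilde\ell+\Delta\tilde\ell+\frac{\tilde\ell-n/2}\tau\le0 .
$$
Subtract the first relation from the second. The result says that the lower support $\tilde w=(4\pi\tau)^{-n/2}e^{-\tilde\ell}$ of $w$ satisfies
$$
(\partial_\tau-\Delta+S)\tilde w\le0\quad\text{at }(y,\tau). \tag{11}
$$

Now fix $0<a<b\le T$ and $\varepsilon>0$. By Proposition 9, $w$ is continuous and $\{w\ge\varepsilon\}$ is compact in $M\times[a,b]$. Let $v$ be the minimal nonnegative solution of $(\partial_\tau-\Delta+S)v=0$ with the compactly supported initial value $v(\cdot,a)=(w(\cdot,a)-\varepsilon)_+$. Then $v\operatorname{vol}_{g(\tau)}$ is the evolution of its initial measure under Brownian motion.

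We claim that $e^{-(K+1)(\tau-a)}(w-v)\le\varepsilon$ on $M\times[a,b]$. Otherwise this function attains a maximum greater than $\varepsilon$, necessarily at a time $\tau>a$. At that point (11) gives
$$
0\le(\partial_\tau-\Delta)\big[e^{-(K+1)(\tau-a)}(\tilde w-v)\big]\le-(K+1+S)\,e^{-(K+1)(\tau-a)}(w-v)<0,
$$
which is impossible. Therefore every $f\in C_c^\infty(M)$ with $f\ge0$ satisfies
$$
\int f\,w(\cdot,b)\,d\!\operatorname{vol}_{g(b)}\le\int(P_{a,b}f)\,(w(\cdot,a)-\varepsilon)_+\,d\!\operatorname{vol}_{g(a)}+\varepsilon e^{(K+1)b}\int f\,d\!\operatorname{vol}_{g(b)} . \tag{12}
$$
Letting $\varepsilon\to0$ and then $f\uparrow1$ proves that the reduced volume is nonincreasing.

Finally, keep $\varepsilon$ fixed and let $a\to0$. On $\{w(\cdot,a)\ge\varepsilon\}$ we have
$$
4a\,\ell\le4a\log\big(\varepsilon^{-1}(4\pi a)^{-n/2}\big)\le1
$$
for small $a$. By (5), the corresponding minimizers lie in a compact set $M_0$ that does not depend on $a$. On $M_0$ we have $(1-Ca)g(0)\le g(\tau)\le(1+Ca)g(0)$ for $\tau\le a$. Hence
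$$
(w(\cdot,a)-\varepsilon)_+\le\mathbf 1_{M_0}\,e^{Ka/3}(4\pi a)^{-n/2}\exp\Big(-\frac{(1-Ca)\,d_0(p,\cdot)^2}{4a}\Big).
$$
We may take $M_0$ to be a neighbourhood of $p$. Then the right side, multiplied by $\operatorname{vol}_{g(a)}$, converges weakly to $\delta_p$. So the first term on the right of (12) has limit superior at most $P_{0,b}f(p)$. Letting $\varepsilon\to0$ gives $w(\cdot,b)\operatorname{vol}_{g(b)}\le\nu_{p,0;b}$. In particular, the reduced volume is at most $1$. ∎
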